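\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\tj}{\vartheta}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\KL}{D_{\rm KL}}

\begin{document}

\title[Majorization over arbitrary parameter sets]{Large-sample majorization of statistical experiments over arbitrary parameter sets}
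\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate at which copies of a statistical experiment can be converted exactly into copies of another one when the parameter set is arbitrary. The source is assumed to have finite rank, which holds whenever its sample space or its parameter set is finite, and the target is assumed to be regular over the source. Earlier results of this kind require a finite parameter set. We show that, for a continuum of parameters, the multivariate R\'enyi divergences of the finite subfamilies no longer determine the rate. It is determined by an explicit larger family: R\'enyi divergences in which one parameter is a complex point of the Zariski closure of the model, divergences given by a L\'evy--Khinchine formula, and the Fisher information. For smooth discrete models that meet the boundary of the probability simplex transversally, the R\'enyi divergences with one complex parameter suffice. We obtain sufficient and almost necessary conditions for large-sample majorization, and a closed formula for multinomial sources.
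\end{abstract}

\maketitle

\section{Introduction}

A {\it statistical experiment} is a family $P=\{p^\tj\}_{\tj\in\Theta}$ of probability measures on a common sample space. It {\it majorizes} an experiment $Q=\{q^\tj\}_{\tj\in\Theta}$, written $P\succeq Q$, if a single Markov kernel $T$ satisfies $Tp^\tj=q^\tj$ for all $\tj\in\Theta$ \cite{Blackwell,Torgersen}. Write $P\boxtimes Q=\{p^\tj\otimes q^\tj\}_{\tj\in\Theta}$, and $P^n$ for the product of $n$ copies of $P$. Blackwell \cite{Blackwell} asked how majorization behaves under independent repetition. One wants to know when $P$ majorizes $Q$ {\it in large samples}, meaning that $P^n\succeq Q^n$ for all large $n$, and more generally one wants to compute the {\it optimal rate}
$$
r(P\to Q)=\sup\{m/n\,|\,P^n\succeq Q^m\}.
$$

For bounded likelihood ratios and two parameter values, Mu, Pomatto, Strack, and Tamuz \cite{Mu} showed that the rate is the infimum of the ratios of the R\'enyi divergences of $P$ and $Q$. Using the {\it Vergleichsstellensatz} of Fritz \cite{Fritz}, Farooq {\it et al.}\ \cite{Farooq} treated any finite $\Theta$ on finite sample spaces in terms of multivariate R\'enyi divergences. Verhagen {\it et al.}\ \cite{Verhagen} relaxed the support conditions, and Haapasalo \cite{Haapasalo} passed to standard Borel sample spaces; see also \cite{Balsubramani}. All these results need a finite $\Theta$, whereas the usual models of statistics have a continuum of parameters. Particular infinite families have been compared directly \cite{Torgersen,Liu}, but we know of no general theorem for them.

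An infinite parameter set brings new obstructions. Suppose for the moment that $P$ and $Q$ have finitely many outcomes. The relation $TP^n=Q^m$ is then a system of polynomial identities in the probabilities $p^\tj(x)$. It therefore persists on the complex Zariski closure $V$ of the set of vectors $p^\tj$. A point $z\in V$ gives complex measures $p^z$ and $q^z$, and $T$ has to transport these as well. Let $K\subseteq V$ be the set of points where $p^z$ is a probability measure. For a positive rate, it is necessary that $Q$ be polynomial in $P$ and non-negative on $K$. We call $Q$ {\it regular} over $P$ if it is polynomial in $P$ and strictly positive on $K$.

Our main result, Theorem \ref{thm:main}, computes $r(P\to Q)$ for all regular targets. If $V$ is smooth along $K$ and meets the faces of the simplex transversally, it takes the form
\begin{equation}\label{eq:intro}
r(P\to Q)=\inf\frac{\log\sum_x|p^z(x)|^{\alpha_0}\,p^{\tj_1}(x)^{\alpha_1}\cdots p^{\tj_k}(x)^{\alpha_k}}{\log\sum_y|q^z(y)|^{\alpha_0}\,q^{\tj_1}(y)^{\alpha_1}\cdots q^{\tj_k}(y)^{\alpha_k}}.
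\end{equation}
Here $k\geq0$, $\tj_1,\ldots,\tj_k\in K$, $\alpha_0+\cdots+\alpha_k=1$, and either
\begin{itemize}
\item $z\in K$ and all $\alpha_j>0$, or
\item $z\in V$, $\alpha_0\geq1$, and $\alpha_1,\ldots,\alpha_k<0$.
\end{itemize}
Terms with $p^z(x)=0$ are omitted, and so are quotients with zero denominator. Thus the formula for finite $\Theta$ survives, provided that the parameter with the large exponent is allowed to be complex. The complex points cannot be left out. In Example \ref{ex:circle}, all finite subfamilies convert at an arbitrarily high rate, while the rate of the whole family is arbitrarily small.

Theorem \ref{thm:main} itself makes no smoothness assumption. It also allows continuous sample spaces, as long as the event probabilities of $P$ span a finite-dimensional space of functions on $\Theta$. In particular, it contains the rate formula of \cite{Haapasalo}. In this generality the list of divergences also includes the Fisher information and a family indexed by L\'evy triples. The positivity assumption on the target cannot simply be dropped (Remark \ref{rem:border}).

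The Vergleichsstellensatz used in \cite{Farooq,Haapasalo} is not available here, because the relevant semiring need not have a power universal element and its total masses range over an infinite-dimensional algebra. We prove a substitute. Its starting point is the method of pure states \cite{EHS}, in the form for ideals developed by Burgdorf, Scheiderer, and Schweighofer \cite{BSS}. We turn the resulting positivity certificate into a catalyst built from geometrically stopped trials, remove the catalyst at the price of a very small error, and then correct this error exactly. The second ingredient is a classification of the multiplicative convex functions on positive polynomials. Such a function defines a quadratic form with one positive square. We locate its complex point with the fixed-point argument that Kre\u{\i}n and Na\u{\i}mark used for operators on Pontryagin spaces \cite{Krein,Naimark}.

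Section \ref{sec:background} fixes the setting and collects four lemmas. Section \ref{sec:semiring} introduces the majorization semiring, proves the Vergleichsstellensatz, and identifies the monotone homomorphisms and derivations. Section \ref{sec:divergences} contains the main theorem and its consequences. We close with open problems in Section \ref{sec:conclusions}.

\section{Background}\label{sec:background}

The following conventions are in force throughout:
\begin{itemize}
\item $\Theta$ is a non-empty set, and all sample spaces are standard Borel.
\item For an experiment $Q$ and an event $B$, the function $\tj\mapsto q^\tj(B)$ is denoted by $q_B$, and $L_Q$ is the real linear span of these functions.
\item If $Q$ has finitely many outcomes, we identify it with the tuple of its {\it likelihoods} $q_y=q_{\{y\}}$, and we discard the outcomes with $q_y=0$.
\item A {\it sub-Markov kernel} is a kernel whose total mass is at most one.
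\end{itemize}
By taking products, $r<r(P\to Q)$ implies $P^n\succeq Q^{\lfloor rn\rfloor}$ for all large $n$.

\subsection{Experiments of finite rank and their complexification}

We fix a source experiment $P$ of {\it finite rank}, that is, with $\dim L_P<\infty$. Let $A$ be the real algebra of functions on $\Theta$ generated by $L_P$, and let $A_n$ be the span of the products of $n$ elements of $L_P$. Since $1\in L_P$, the spaces $A_n$ increase to $A$. We also fix a finite partition of the sample space whose likelihoods $u_1,\ldots,u_d$ span $L_P$.

Let $V$ be the set of characters $z:A\to\C$, and write $f(z)$ for the value of $z$ at $f$. The coordinates $u_1,\ldots,u_d$ identify $V$ with the Zariski closure in $\C^d$ of the image of $\Theta$. Each $z\in V$ defines a complex measure $p^z(B)=p_B(z)$, which is a linear combination of finitely many $p^\tj$. Put
$$
K=\{z\in V\,|\,p^z\geq0\},\qquad A_{>0}=\{f\in A\,|\,f>0\text{ on }K\}.
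$$
The set $K$ is compact, consists of real characters, and contains the image of $\Theta$.

An {\it $A$-valued measure} $E$ is a measure with values in a finite-dimensional subspace of $A$. It has a density $x\mapsto E_x\in A$ with respect to some probability measure $\lambda$. For a sublinear function $F:A\to\R$, the number
$$
F(E)=\int F(E_x)\,d\lambda(x)
$$
does not depend on $\lambda$. Jensen's inequality gives $F(TE)\leq F(E)$ for every Markov kernel $T$. Experiments $Q$ of finite rank with $L_Q\subseteq A$ are $A$-valued measures.

If $P^n\succeq Q$ for some $n$, then $L_Q\subseteq A_n$, and $q^\tj=T(p^\tj)^{\otimes n}$ is a probability measure for every $\tj\in K$. The next definition strengthens this necessary condition by the boundedness assumption of \cite{Mu,Haapasalo}, imposed on $K$.

\begin{definition}\label{def:regular}
An experiment $Q$ of finite rank is {\it regular} (over $P$) if $L_Q\subseteq A$ and $Q$ has a density $(q_y)$, with respect to a probability measure $\lambda$, such that $c\leq q_y\leq c^{-1}$ on $K$ for some $c>0$ and all $y$. We denote by $\mc P$ the class of regular experiments with finitely many outcomes, that is, of the finite tuples in $A_{>0}$ with sum $1$.
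\end{definition}

\subsection{Four lemmas}

We use P\'olya's theorem \cite{Polya}: a polynomial that is positive on the standard simplex agrees there, for all large $k$, with a form of degree $k$ with non-negative coefficients.

\begin{lemma}\label{lem:polya}
Every regular $Q$ is majorized by an element of $\mc P$ and by some power of $P$.
\end{lemma}

\begin{proof}
The densities $q_y$ lie in a compact subset of the open convex set $A_{>0}\cap L_Q$. Hence there are finitely many $f_j\in A_{>0}$ with $q_y=\sum_jw_j(y)f_j$ for bounded measurable $w_j\geq0$. The experiment $(f_j\int w_j\,d\lambda)_j\in\mc P$ majorizes $Q$.

Let now $Q\in\mc P$, with $N$ outcomes. By compactness, after refining the partition that defines the $u_i$, all $q_y$ are positive on $V\cap\Delta$, where $\Delta\subset\R^d$ is the standard simplex. Represent the $q_y$ by polynomials $\tilde q_y$ on $\R^d$ with sum $1$. Let $\sigma$ be a sum of squares of real generators of the ideal of $V$, scaled so that $\sigma\leq1$ on $\Delta$. The polynomials
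$$
(1-\sigma)^j\tilde q_y+\big(1-(1-\sigma)^j\big)/N
$$
still represent the $q_y$ and sum to $1$. They are positive on a neighbourhood of $V\cap\Delta$ in $\Delta$ that does not depend on $j$, and they tend uniformly to $1/N$ on the rest of $\Delta$. For large $j$, P\'olya's theorem writes them as forms of a common degree $k$ with non-negative coefficients. These forms sum to the $k$th power of the sum of the variables. Dividing their coefficients by the multinomial coefficients gives a Markov kernel that maps $P^k$ to $Q$.
\end{proof}

\begin{lemma}\label{lem:norm}
There is a submultiplicative norm on $A$ with $\|1\|=1$ such that, for every $n$, every $h\in A_n$ can be written as $h=\int c\,dP^n$ with a measurable function $c$ satisfying $|c|\leq\|h\|$.
\end{lemma}

\begin{proof}
Choose a Gr\"obner basis of the ideal of relations among the $u_i$ for the graded lexicographic order. Let $\omega_i=N^d+N^{d-i}$, with $N$ larger than the degrees of the basis elements. In each basis element, the leading monomial has strictly larger $\omega$-weight than the other monomials. Give a polynomial $\sum c_\alpha U^\alpha$ the norm $\sum|c_\alpha|\rho^{\omega\cdot\alpha}$. If $\rho\geq1$ is large, a reduction step increases neither this norm nor the degree. Define $\|h\|$ as the norm of the normal form of $h$. This norm is submultiplicative. If $h\in A_n$, its normal form has degree at most $n$ and satisfies $\sum|c_\alpha|\leq\|h\|$. Finally, each $u^\alpha$ with $|\alpha|\leq n$ is the probability of an event under $P^n$.
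\end{proof}

We fix this norm from now on.

\begin{lemma}\label{lem:degree}
Let $g\in A$ and $a\in\N$, and suppose that $|g(z)|\leq C\big(\sum_i|u_i(z)|\big)^a$ on $V$. There is $c$ such that $g^m\in A_{am+c}$ for all $m\geq0$.
\end{lemma}

\begin{proof}
Consider the image of $V\times\C$ under $(z,\tau)\mapsto(\tau u(z),\tau^ag(z))\in\C^d\times\C$. It is constructible, so its Zariski closure $W$ equals its Euclidean closure. Hence the points $(U,w)\in W$ satisfy $|w|\leq C(\sum_i|U_i|)^a$. By the Nullstellensatz, some power $w^N$ agrees on $W$ with a polynomial in the ideal $(U_1,\ldots,U_d)$. The ideal of $W$ is invariant under conjugation, and it is homogeneous when $\deg U_i=1$ and $\deg w=a$. So we may take this polynomial real and homogeneous. Setting $\tau=1$, we get $g^N=\sum_{j<N}h_jg^j$ with $h_j\in A_{a(N-j)}$. Choose $c$ so that the claim holds for $m<N$, and use induction.
\end{proof}

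The last lemma says that a bounded number of extra copies of $P$ creates room for small corrections.

\begin{lemma}\label{lem:room}
Let $Q$ be regular and let $\lambda$ be as in Definition \ref{def:regular}. There are $t\in(0,1)$ and $k\in\N$ such that, for every $m\in\N$:
\begin{itemize}
\item[(a)] if $Q\in\mc P$, then $Q^m=t^m\lambda^{\otimes m}+(1-t^m)Z$ for an experiment $Z\preceq Q^m\boxtimes P^k$;
\item[(b)] $Q$ has a coarse-graining $Q_0\in\mc P$ with $Q_0^m\boxtimes P^k\succeq Q^m$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $0<t<c$. The densities $q'_y=(q_y-t)/(1-t)$ define a regular experiment, which is majorized by some $P^k$. Consider any finite partition, and let $\bar q_y$ and $\bar q'_y$ be the $\lambda$-averages of the densities over the cell of $y$. The experiment with density $\bar q_y$ is equivalent to the coarse-graining $Q_0$. For $\by=(y_1,\ldots,y_m)$, put $\bar q_\by=\prod_j\bar q_{y_j}$. Then
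$$
\bar q_\by-t^m=\sum_{j=1}^m(1-t)t^{m-j}\,\bar q_{y_1}\cdots\bar q_{y_{j-1}}\bar q'_{y_j}.
$$
So $(\bar q_\by-t^m)/(1-t^m)$ is the density of a mixture $Z$ of experiments that are majorized by $Q_0^m\boxtimes P^k$. This proves (a).

For (b), let $Q_1$ be a finite coarse-graining whose likelihoods span $L_Q$. On the span of the $m$-fold products of elements of $L_Q$, choose a linear map $h\mapsto c_h$ such that $h=\int c_h\,dQ_1^m$. Refine the partition of $Q_1$ to one for which $\sup_y\|q_y-\bar q_y\|$ is so small that $h_\by=q_\by-\bar q_\by$ satisfies $|c_{h_\by}|\leq t^m$ for all $\by$. As $\int h_\by\,d\lambda^{\otimes m}(\by)=0$, the expression $(1+t^{-m}c_{h_\by})\,d\lambda^{\otimes m}(\by)$ defines a Markov kernel. It maps $Q_1^m\preceq Q_0^m$ to the experiment $Z'$ with density $1+t^{-m}h_\by$, and $Q^m=t^mZ'+(1-t^m)Z$.
\end{proof}

\section{The majorization semiring}\label{sec:semiring}

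Let $S$ consist of the $A$-valued measures $sTP^k$, where $s\geq0$, $k\in\N$, and $T$ is a sub-Markov kernel. We identify $E\in S$ with the functional $F\mapsto F(E)$ on the sublinear functions $F:A\to\R$. Disjoint union of measures corresponds to addition of functionals. The product measure $EE'$ has density $E_xE'_y$, so
$$
F(EE')=F_{E'}(E),\qquad F_{E'}(h):=\int F(hE'_y)\,d\lambda'(y).
$$
Since $F_{E'}$ is sublinear, the product respects the identification. Thus $S$ is a commutative semiring and $\mc R=S-S$ is a commutative real algebra.

The total mass defines a homomorphism $\pi:\mc R\to A$. Write $[f]$ for the measure of mass $f$ on a single point. By Lemma \ref{lem:polya}, $S$ contains all regular experiments and all $[f]$ with $f\in A_{>0}$. In particular, $\pi$ is onto. Put
$$
I=\ker\pi,\qquad \mc C=\{w\in\mc R\,|\,F(w)\geq0\text{ for all sublinear }F\}.
$$
Then $\mc C\subseteq I$, $S\mc C\subseteq\mc C$, and $E-E'\in\mc C$ whenever $E,E'\in S$ and $E\succeq E'$. For $E\in S$, let $|E|=\int\|E_x\|\,d\lambda$. We have $|EE'|\leq|E||E'|$, and $|F(E)|\leq|E|$ if $F$ is $1$-Lipschitz.

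\begin{definition}
An {\it eigenstate} is a linear functional $G:I\to\R$ such that $G\geq0$ on $\mc C$, $G(P-1)=1$, and
$$
G(Ww)=\chi(W)G(w),\qquad W\in\mc R,\ w\in I,
$$
for a homomorphism $\chi:\mc R\to\R$ that is non-negative on $S$.
\end{definition}

\subsection{A Vergleichsstellensatz}

\begin{theorem}\label{thm:VSS}
Let $Q\in\mc P$ and $a,b\in\N$. Suppose that
\begin{itemize}
\item[(i)] $G(P^a-Q^b)>0$ for every eigenstate $G$, and
\item[(ii)] $|q_y(z)|^b\leq\|p^z\|_1^a$ for all $y$ and all $z\in V$, where $\|\cdot\|_1$ is the total variation norm.
\end{itemize}
Then $r(P\to Q)\geq b/a$.
\end{theorem}

\begin{proof}
Let $Y$ be the outcome set of $Q$. Take $t$ and $k$ from Lemma \ref{lem:room} with $\lambda$ uniform on $Y$, and put $\tau=t/|Y|$. Fix $\varepsilon>0$ and choose $\Lambda>2$ so large that
\begin{equation}\label{eq:Lambda}
|P|^a(2/\Lambda)^\varepsilon<\tau^b.
\end{equation}

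{\it Step 1: a certificate.} Call $E\in S$ {\it small of cost $j\in\N$} if $E=TP^j$ for a sub-Markov kernel $T$ and $|E|\leq\Lambda^{-j}$. Every element of $S$ has a small positive multiple. Let $\mc C_\Lambda\subseteq I$ be the convex cone generated by the products
$$
(1-E_1)\cdots(1-E_j)c,\qquad j\geq0,\quad E_i\text{ small},\quad c\in\mc C.
$$
It is stable under multiplication by $E$ and by $1-E$ for all small $E$.

We claim that $e=P-1$ is an order unit for $(I,\mc C_\Lambda)$. Let $w\in I$. After scaling, $w=E-E'$ with $E=TP^j$ and $\pi(E')=\pi(E)=:f$. Since $P^j\succeq E+[1-f]$, $[f]+[1-f]\succeq1$, and $E'\succeq[f]$, we have $P^j-1-w\in\mc C$. Moreover $P^j-1=We$ with $W=1+P+\cdots+P^{j-1}$. If $W/N$ is small, then $Ne-We\in\mc C_\Lambda$. Hence $Ne-w\in\mc C_\Lambda$, as claimed.

Put $w=P^a-Q^b$ and suppose that $w\notin\mc C_\Lambda$. The linear functionals $G$ on $I$ with $G\geq0$ on $\mc C_\Lambda$ and $G(e)=1$ form a convex set that is compact for pointwise convergence. By the Hahn--Banach theorem, one of them has $G(w)\leq0$, and by the Kre\u{\i}n--Milman theorem we may take it extreme. For small $E$, we have $G=G(E\,\cdot\,)+G((1-E)\,\cdot\,)$, and both summands are non-negative on $\mc C_\Lambda$. By extremality, $G(E\,\cdot\,)$ is a non-negative multiple of $G$. So $G$ is an eigenstate, contrary to (i).

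Consequently, there are small elements $E_1,\ldots,E_J$ (repetitions allowed) of costs $k_1,\ldots,k_J$, subsets $J_\nu\subseteq\{1,\ldots,J\}$, and $c_\nu\in\mc C$ such that $w$ is the finite sum
\begin{equation}\label{eq:certificate}
w=\sum_\nu c_\nu\prod_{i\in J_\nu}(1-E_i).
\end{equation}

{\it Step 2: a catalyst and its removal.} For a vector $\bl=(l_1,\ldots,l_J)$ of non-negative integers, define
$$
R_\bl=\prod_{i=1}^J[1-\pi(E_i)]\,E_i^{l_i}\in S.
$$
These are the parts of the following experiment. For $i=1,\ldots,J$ in turn, apply the kernel of $E_i$ repeatedly to $k_i$ fresh samples of $P$, and record its outputs until it first fails to produce one. With $\bk=(k_1,\ldots,k_J)$, we have $|R_\bl|\leq2^J\Lambda^{-\bk\cdot\bl}$. Hence $\sum_\bl\pi(R_\bl)=1$ in norm, and
\begin{equation}\label{eq:tail}
\sum_{\bk\cdot\bl\geq L}|R_\bl|\leq2^J(2/\Lambda)^L\sum_\bl2^{-\bk\cdot\bl}\leq4^J(2/\Lambda)^L,\qquad L\in\N.
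\end{equation}

Let $F$ be sublinear and $1$-Lipschitz, and let $W\in S$. Insert \eqref{eq:certificate} into the absolutely convergent series $\sum_\bl F(R_\bl Ww)$. In the $\nu$th summand, the sums over $l_i$ with $i\in J_\nu$ telescope. The terms that remain have the form $F(W'c_\nu)$ with $W'\in S$, so the series is non-negative. With $W=P^k\sum_{j<n}P^{aj}Q^{b(n-1-j)}$, we obtain
\begin{equation}\label{eq:catalysis}
F(P^kQ^{bn})\leq\sum_\bl F(R_\bl P^kQ^{bn})\leq\sum_\bl F(R_\bl P^{an+k}).
\end{equation}
The first inequality follows from sublinearity and $\sum_\bl\pi(R_\bl)=1$.

Now let $L=\lceil\varepsilon n\rceil$, and abort the above experiment as soon as the total cost of its successful trials reaches $L$. It then uses at most $L+\kappa$ samples, where $\kappa=\sum_ik_i$. Thus
$$
P^{L+\kappa}\succeq\sum_{\bk\cdot\bl<L}R_\bl+[\rho],\qquad\rho=\sum_{\bk\cdot\bl\geq L}\pi(R_\bl).
$$
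Put $N=an+k+L+\kappa$. By \eqref{eq:tail} and \eqref{eq:catalysis}, every $1$-Lipschitz sublinear $F$ satisfies
\begin{equation}\label{eq:approx}
F(P^kQ^{bn})\leq F(P^N)+\eta,\qquad\eta=2\cdot4^J(2/\Lambda)^L|P|^{an+k}.
\end{equation}
Here $J$ and $\kappa$ do not depend on $n$. By \eqref{eq:Lambda}, $2\eta\leq\tau^{bn}$ for all large $n$.

{\it Step 3: exact correction.} Let $m=bn$, and let $Z=(z_\by)_{\by\in Y^m}$ be as in Lemma \ref{lem:room}(a), so that $q_\by=\tau^m+(1-t^m)z_\by$. The measure $p^z$ depends linearly on $(u_i(z))_i$, so (ii) allows us to apply Lemma \ref{lem:degree} to each $q_y^b$. It follows that $q_\by\in A_{an+c'}$ for all $\by\in Y^m$, with $c'$ independent of $n$. Hence $z_\by\in A_N$ for large $n$.

Consider the convex set of the experiments $TP^N$ with outcomes in $Y^m$. For linear functionals $\varphi_\by$ on $A$ of norm at most one, the function $F=\max_\by\varphi_\by$ is sublinear and $1$-Lipschitz. By $Z\preceq Q^m\boxtimes P^k$ and \eqref{eq:approx},
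$$
\sum_\by\varphi_\by(z_\by)\leq F(Z)\leq F(P^N)+\eta=\sup_T\sum_\by\varphi_\by\big((TP^N)_\by\big)+\eta.
$$
By the separation theorem, there is a Markov kernel $T$ whose errors $h_\by=z_\by-(TP^N)_\by$ satisfy $\sum_\by\|h_\by\|\leq2\eta$. These errors lie in $A_N$ and sum to zero.

Use Lemma \ref{lem:norm} to write $h_\by=\int c_\by\,dP^N$ with $|c_\by|\leq\|h_\by\|$ for all but one $\by$. Define the last $c_\by$ by $\sum_\by c_\by=0$. Then $h_\by=\int c_\by\,dP^N$ and $|c_\by|\leq2\eta\leq\tau^m$ for all $\by$. Therefore
$$
T'(\by|x)=\tau^m+(1-t^m)\big(T(\by|x)+c_\by(x)\big)
$$
is a Markov kernel, and $T'P^N=Q^{bn}$. Letting $n\to\infty$ gives $r(P\to Q)\geq b/(a+\varepsilon)$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Monotone homomorphisms and derivations}

We now identify the eigenstates. For one of the cases we need an algebra with nilpotent elements. So let $\mc A$ be any finitely generated commutative unital real algebra, let $K$ be a non-empty compact set of its real characters, and let $\mc A_{>0}$ be the cone of elements that are positive on $K$.

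For $\tj\in K$, let $\mf m_\tj\subset\mc A$ be the ideal of elements that vanish at $\tj$. A {\it tangent vector} at $\tj$ is a linear functional $\xi$ with $\xi(fg)=f(\tj)\xi(g)+g(\tj)\xi(f)$.

\begin{definition}
A {\it L\'evy triple} at $\tj\in K$ consists of a linear functional $\beta$ on $\mf m_\tj$, a form $\Sigma=\sum_j\xi_j\otimes\xi_j$ given by finitely many tangent vectors at $\tj$, and a positive Borel measure $\nu$ on $K\setminus\{\tj\}$, such that $\int v^2\,d\nu<\infty$ and
\begin{equation}\label{eq:triple}
\beta(vv')=\Sigma(v,v')+\int vv'\,d\nu
\end{equation}
for all $v,v'\in\mf m_\tj$. Its {\it exponent} is defined for $v\in\mf m_\tj$ with $1+v\in\mc A_{>0}$ by
$$
\Psi(v)=-\beta(v)+\tfrac12\Sigma(v,v)+\int\big(v-\log(1+v)\big)\,d\nu.
$$
\end{definition}

Let $\mu$ be a probability measure on $K$, $z$ a complex character, $\nu$ a finite positive measure on $K$, and $\Psi$ the exponent of a L\'evy triple at $\tj$. For $f\in\mc A_{>0}$, define
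\begin{align}
\chi_\mu(f)&=\exp\int\log f\,d\mu,\label{eq:type1}\\
\chi_{z,\nu}(f)&=|f(z)|^{1+\nu(K)}\exp\Big(-\int\log f\,d\nu\Big),\label{eq:type2}\\
\chi_\Psi(f)&=f(\tj)\exp\Psi\big(f/f(\tj)-1\big).\label{eq:type3}
\end{align}
These functions are positively homogeneous of degree one and multiplicative; for $\chi_\Psi$ the latter follows from \eqref{eq:triple}. The function $\chi_\mu$ is concave by H\"older's inequality. The function $\chi_{z,\nu}$ is convex, because, for $s\geq1$, $(\zeta,\gamma)\mapsto|\zeta|^s\gamma^{1-s}$ is convex and non-increasing in $\gamma>0$. The function $\chi_\Psi$ is convex, being the perspective of the convex function $e^\Psi$. There are no other such functions.

\begin{proposition}\label{prop:classification}
Let $\chi:\mc A_{>0}\to[0,\infty)$ be multiplicative and positively homogeneous of degree one, with $\chi(1)=1$.
\begin{itemize}
\item[(a)] If $\chi$ is concave, it has the form \eqref{eq:type1}.
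\item[(b)] If $\chi$ is convex, it has the form \eqref{eq:type2} or \eqref{eq:type3}.
\item[(c)] If $\chi>0$ and, for some $\tj\in K$, $\log\chi$ is convex on $\{f\,|\,f(\tj)=1\}$, then $\chi$ has the form \eqref{eq:type3} at $\tj$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (c), $\chi$ is convex, being a perspective. Continuity and differentiability below refer to restrictions to finite-dimensional subspaces. In each of these, $\mc A_{>0}$ is open and $\chi$ is locally Lipschitz.

{\it Step 1: the logarithmic derivative.} The set $M=\{f\,|\,\chi(f)>0\}$ is open and closed under multiplication. For $f\in M$ and $h\in\mc A$,
$$
\chi(f+th)\chi(f-th)=\chi(f^2-t^2h^2)=\chi(f)^2+O(t^2).
$$
So the one-sided derivatives of $t\mapsto\chi(f+th)$ at $0$ agree. A convex or concave function with this property is continuously differentiable \cite[Theorems 25.2 and 25.5]{Rockafellar}. By multiplicativity, the derivative of $\log\chi$ at $fg$ in the direction $hg$ is independent of $g\in M$. Hence
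$$
\ell(h/f)=\frac{d}{dt}\Big|_{t=0}\log\chi(f+th)
$$
is a well-defined linear functional on the localization $\mc B=M^{-1}\mc A$, and $\ell(1)=1$. It is continuous in $(f,h)$. Taking difference quotients, we therefore get $\frac{d}{dt}\ell\big(u/(f+th)\big)=-\ell\big(uh/(f+th)^2\big)$ for $u\in\mc B$. In particular, with $u=h/f$, the second derivatives at $t=0$ are
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\log\chi(f+th)=-\ell(u^2),\qquad\frac{d^2}{dt^2}\chi(f+th)=\chi(f)\big(\ell(u)^2-\ell(u^2)\big).
\end{equation}

If $\chi$ is concave, it is superadditive and hence monotone. Then $M=\mc A_{>0}$, and $\ell(u)\geq0$ whenever $u>0$ on $K$. By the Riesz theorem, $\ell$ is integration against a probability measure $\mu$ on $K$. Integrating along the segment from $1$ to $f$ proves (a). From now on, $\chi$ is convex.

{\it Step 2: the complex point.} Extend $\ell$ to the complexification $\mc B_\C$, with conjugation $u\mapsto u^*$. We show that there is a character $z$ of $\mc B_\C$ such that
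\begin{equation}\label{eq:star}
v(z)=0\quad\Longrightarrow\quad\ell(vv^*)\leq0.
\end{equation}
In case (c), the first formula in \eqref{eq:second} shows that $z=\tj$ has this property, and we make this choice.

In general, \eqref{eq:second} gives $\ell(uu^*)\leq|\ell(u)|^2$. Let $\mc K$ be the set of linear functionals $\varphi$ on $\mc B_\C$ such that $\varphi(1)=1$ and $\ell(vv^*)\leq0$ for all $v\in\ker\varphi$. It contains $\ell$. When $\varphi(1)=1$, we have $\ker\varphi=\{u-\varphi(u)\,|\,u\in\ker\ell\}$, and so
$$
\mc K=\{\varphi\,|\,\varphi(1)=1,\ |\varphi(u)|^2\leq-\ell(uu^*)\text{ for all }u\in\ker\ell\}.
$$
Thus $\mc K$ is convex and compact for pointwise convergence. If $ww^*=1$, then $\varphi(w)\neq0$ for $\varphi\in\mc K$, and $\varphi\mapsto\varphi(w\,\cdot\,)/\varphi(w)$ maps $\mc K$ continuously into itself.

Choose generators $h_1,\ldots,h_e$ of $\mc A$, scaled so that $1+h_j^2\in M$, and put $w_j=(1+ih_j)/(1-ih_j)$. By the Schauder--Tychonoff theorem, there is $\lambda_1\in\C$ for which $\{\varphi\in\mc K\,|\,\varphi(w_1\,\cdot\,)=\lambda_1\varphi\}$ is non-empty. This set is compact, convex, and invariant under the maps of the other $w_j$. By induction, some $\varphi\in\mc K$ satisfies $\varphi(w_j\,\cdot\,)=\lambda_j\varphi$ for all $j$. Evaluation at $(1-ih_j)v$ gives
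$$
i(1+\lambda_j)\varphi(h_jv)=(\lambda_j-1)\varphi(v),\qquad v\in\mc B_\C,
$$
and $v=1$ shows that $\lambda_j\neq-1$. Hence $\varphi(fv)=\varphi(f)\varphi(v)$ for all $f\in\mc A$. So $\varphi$ is a character $z$ of $\mc B_\C$, and it satisfies \eqref{eq:star}.

{\it Step 3: the zeros of $\chi$.} For $v$ with $v(z)=0$, put $\psi_v(u)=-\ell(vv^*u)$, $u\in\mc B$. By \eqref{eq:star}, $\psi_v$ is non-negative on squares. Suppose that $g+t\in M$ for all $t\geq0$. Then $\psi_v(u^2/(g+t))$ has derivative $-\psi_v(u^2/(g+t)^2)\leq0$ in $t$, and it tends to $0$ as $t\to\infty$. Therefore
\begin{equation}\label{eq:positivity}
g+t\in M\text{ for all }t\geq0\quad\Longrightarrow\quad\psi_v(u^2/g)\geq0\text{ for all }u\in\mc B.
\end{equation}

We claim that $M=\{f\in\mc A_{>0}\,|\,f(z)\neq0\}$. Elements of $M$ are invertible in $\mc B$, so they do not vanish at $z$. Conversely, let $\chi(f)=0$. Let $t_0\geq0$ be the largest $t$ with $\chi(f+t)=0$, and put $g=f+t_0$ and $\zeta=g(z)$. For $t>0$, convexity of $t\mapsto\chi(g+t)$ gives $\ell(1/(g+t))\geq1/t$. On the other hand, \eqref{eq:positivity} with $v=g-\zeta$ gives
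$$
0\geq\ell\Big(\frac{(g-\zeta)(g-\bar\zeta)}{g+t}\Big)=\ell(g)-t-2\operatorname{Re}\zeta+|\zeta+t|^2\,\ell\Big(\frac1{g+t}\Big).
$$
Letting $t\downarrow0$, we find $\zeta=0$. So $f(z)\in(-\infty,0]$. The same applies to $f^2$, whence $f(z)=0$.

{\it Step 4: the measure.} Let $K'=K\cup\{z\}$ if $z$ is real on $\mc A$, and $K'=K$ otherwise. An element $u\in\mc B$ that is positive on $K'$ has the form $g/f^2$, with $f\in M$ and $g\in\mc A$ positive on $K'$. If $g(z)\notin(-\infty,0]$, then Step 3 gives $\psi_v(u)=\psi_v((g/f)^2/g)\geq0$. Otherwise $z$ is not real, and the same inequality follows by perturbing $g$. Thus $\psi_v$ is integration against a finite positive measure $m_v$ on $K'$. This measure is unique by the Stone--Weierstrass theorem, so $|v'|^2m_v=|v|^2m_{v'}$.

Put $v_j=h_j-h_j(z)$ and $\sigma=\sum_jv_jv_j^*\in\mc A$. Then $\sigma(z)=0$ and $\sigma>0$ on $K\setminus\{z\}$. With the measure $\nu=\sigma^{-1}\sum_jm_{v_j}$ on $K\setminus\{z\}$, we obtain
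\begin{equation}\label{eq:representation}
-\ell(vv^*u)=\int|v|^2u\,d\nu+m_v(\{z\})\,u(z),\qquad v(z)=0,\ u\in\mc B.
\end{equation}
The last term is absent if $z$ is not real.

{\it Step 5: the case $z=\tj\in K$.} Here $M=\mc A_{>0}$. On $\mf m_\tj$, define $\beta=-\ell$, and define $\Sigma$ by \eqref{eq:triple}. Then $\Sigma(v,v)=m_v(\{\tj\})\geq0$. This vanishes when $v=v'v''$ with $v',v''\in\mf m_\tj$, since then $m_v=(v')^2m_{v''}$. So $\Sigma$ is a positive semi-definite form on the finite-dimensional space $\mf m_\tj/\mf m_\tj^2$, and $(\beta,\Sigma,\nu)$ is a L\'evy triple. By \eqref{eq:representation},
$$
\frac d{dt}\log\chi(1+tv)=\ell(v)-t\,\ell\Big(\frac{v^2}{1+tv}\Big)=-\beta(v)+t\Sigma(v,v)+\int\frac{tv^2}{1+tv}\,d\nu.
$$
Integration over $t\in[0,1]$ gives \eqref{eq:type3}. This also proves (c).

{\it Step 6: the case $z\notin K$.} Now $\sigma\in\mc A_{>0}$ and $\nu$ is finite. Put
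$$
s=1+\nu(K),\qquad\ell'(u)=\ell(u)+\int u\,d\nu,\qquad H(f)=\log\chi(f)+\int\log f\,d\nu.
$$
The derivative of $H$ at $f\in M$ in the direction $h$ is $\ell'(h/f)$, and $\ell'(1)=s$. It suffices to show that $\ell'(u)=s\operatorname{Re}u(z)$ on $\mc B$. Indeed, integration along the segment from $1$ to $f$ then gives $H(f)=s\log|f(z)|$ when $f(z)\notin(-\infty,0]$. If $f(z)<0$, we apply this to $f^2$. If $f(z)=0$, both sides of \eqref{eq:type2} vanish.

Suppose first that $z$ is not real, and let $\mf n=\ker z\subset\mc B_\C$. By \eqref{eq:representation} and polarization, $\ell'$ vanishes on $\mf n\mf n^*$. This equals $\mf n\cap\mf n^*$, as the two maximal ideals are distinct. Hence $\ell'(u)=\operatorname{Re}(\alpha u(z))$ on $\mc B$ for some $\alpha\in\C$ with $\operatorname{Re}\alpha=s$. Choose $h\in\mc A$ with $h(z)=i$. For large $N$, the closed loop $f_t=\cos t+h\sin t+N\sigma$ lies in $M$, and $f_t(z)=e^{it}$. Thus $\frac d{dt}H(f_t)=-\operatorname{Im}\alpha$, which forces $\operatorname{Im}\alpha=0$.

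Suppose next that $z$ is real, and let $\mf n=\ker z\subset\mc B$. By \eqref{eq:representation}, $\ell'$ vanishes on $\mf n^3$. Assume that it vanishes on $\mf n^{j+1}$, where $j\in\{1,2\}$, and let $h\in\mc A\cap\mf n^j$. For large $N$, we have $f=h+N\sigma^2\in\mc A_{>0}$. For $t>0$, the element $1/(f+t)$ is congruent to $1/t-h/t^2$ modulo $\mf n^{j+1}$. Hence
$$
H(f+t)=s\log t+\ell'(h)/t+\text{constant}.
$$
The left-hand side is bounded above as $t\downarrow0$, so $\ell'(h)\leq0$. Replacing $h$ by $-h$ gives $\ell'(h)=0$. Since $\mc A\cap\mf n^j$ spans $\mf n^j$ modulo $\mf n^{j+1}$, $\ell'$ vanishes on $\mf n^j$. Taking $j=2$ and then $j=1$ gives $\ell'(u)=su(z)$.
\end{proof}

We return to the algebra $A$. For $R=(r_y)\in\mc P$ and a tangent vector $\xi$ at $\tj\in K$, the {\it Fisher information} is
$$
J_{\tj,\xi}(R)=\sum_y\frac{\xi(r_y)^2}{r_y(\tj)}.
$$
We write $\KL$ for the Kullback--Leibler relative entropy.

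\begin{proposition}\label{prop:eigenstates}
Let $G$ be an eigenstate with homomorphism $\chi$.
\begin{itemize}
\item[(a)] If $\chi(P)\neq1$, then $G=\chi/(\chi(P)-1)$ on $I$. The function $f\mapsto\chi([f])$ on $A_{>0}$ has the form \eqref{eq:type1} if $\chi(P)<1$, and the form \eqref{eq:type2} or \eqref{eq:type3} if $\chi(P)>1$.
\item[(b)] If $\chi(P)=1$, there are $\tj\in K$, finitely many tangent vectors $\xi_j$ at $\tj$, and a positive measure $\nu$ on $K\setminus\{\tj\}$ such that $\chi(W)=\pi(W)(\tj)$ and
\begin{equation}\label{eq:derivation}
G(R-1)=\frac12\sum_jJ_{\tj,\xi_j}(R)+\int\KL(r^\tj\|r^{\tj'})\,d\nu(\tj'),\qquad R\in\mc P.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For $w\in I$, we have $\chi(w)=G(w(P-1))=(\chi(P)-1)G(w)$. Since $[f]+[g]-[f+g]\in\mc C$, the function $f\mapsto\chi([f])$ is superadditive if $\chi(P)<1$ and subadditive if $\chi(P)>1$. So (a) follows from Proposition \ref{prop:classification}.

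In case (b), $\chi$ vanishes on $I$ and thus factors through a real character $\tj$ of $A$. As $p_B\in\pi(S)$ for all events $B$, we have $\tj\in K$. The subspace $\ker G\subset I$ is an ideal of $\mc R$. The quotient $\mc A=\mc R/\ker G$ is an extension of $A$ by the one-dimensional ideal $\mc I=I/\ker G$, so it is finitely generated. We regard $K$ as a set of characters of $\mc A$, and $G$ as a functional on $\mc I$.

For $\tilde f\in\mc A_{>0}$ with image $f\in A_{>0}$, define $\delta(\tilde f)=G([f]-\tilde f)$. This function is sublinear, because $G\geq0$ on $\mc C$. From $[fg]-\tilde f\tilde g=[f]([g]-\tilde g)+\tilde g([f]-\tilde f)$ we get the Leibniz rule
$$
\delta(\tilde f\tilde g)=f(\tj)\delta(\tilde g)+g(\tj)\delta(\tilde f).
$$
Therefore $\tilde f\mapsto f(\tj)\exp\big(\delta(\tilde f)/f(\tj)\big)$ satisfies the assumptions of Proposition \ref{prop:classification}(c). It follows that $\delta(\tilde f)=f(\tj)\Psi\big(\tilde f/f(\tj)-1\big)$ for a L\'evy triple $(\beta,\Sigma,\nu)$ of $\mc A$ at $\tj$.

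Elements of $\mc I$ have square zero and vanish on $K$. By \eqref{eq:triple}, the tangent vectors $\xi_j$ in $\Sigma$ vanish on $\mc I$, so they are tangent vectors of $A$. Given $R\in\mc P$, choose lifts $\tilde r_y\in\mc A$ with sum $1$, and put $v_y=\tilde r_y/r_y(\tj)-1$. Then $G(R-1)=\sum_yr_y(\tj)\Psi(v_y)$. Since $\sum_yr_y(\tj)v_y=0$, the terms linear in $v_y$ cancel, and \eqref{eq:derivation} remains.
\end{proof}

\section{Complex R\'enyi divergences and their applications in majorization}\label{sec:divergences}

\begin{definition}\label{def:family}
For $\chi$ as in \eqref{eq:type1}, \eqref{eq:type2}, or \eqref{eq:type3} on $A_{>0}$, and for $R\in\mc P$, define
$$
D_\chi(R)=\Big|\log\sum_y\chi(r_y)\Big|.
$$
In the first two cases we speak of {\it R\'enyi divergences} and write $D_\mu$ and $D_{z,\nu}$. In the third case we speak of {\it L\'evy divergences}. The family $\mf D$ consists of all $D_\chi$ and all $J_{\tj,\xi}$. For $D\in\mf D$ and an experiment $Q$ with $L_Q\subseteq A$, we put
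$$
D(Q)=\sup\{D(R)\,|\,R\in\mc P,\ R\preceq Q\}\in[0,\infty].
$$
\end{definition}

The sum $\sum_y\chi(r_y)$ is at most $1$ for concave $\chi$ and at least $1$ for convex $\chi$. The function $f\mapsto\xi(f)^2/f(\tj)$ is sublinear on $A_{>0}$. It follows that each $D\in\mf D$ is monotone under $\succeq$ and additive under $\boxtimes$ on $\mc P$. It is also continuous when the outcome set is fixed and the likelihoods vary in a finite-dimensional space. By Lemma \ref{lem:polya}, $D(Q)<\infty$ for regular $Q$.

The source need not be regular, since its densities may vanish on $K$. The next lemma deals with this.

\begin{lemma}\label{lem:limit}
There are $P_j\in\mc P$ with $P_j\preceq P$ such that $D(P_j)\to D(P)$ for every $D\in\mf D$. If $R,R'\in\mc P$ and $R'\boxtimes P^n\succeq R$, then $D(R')+nD(P)\geq D(R)$. Moreover,
\begin{equation}\label{eq:integral}
D_\chi(P)=\Big|\log\int\bar\chi(p_x)\,d\lambda(x)\Big|,\qquad\bar\chi(f):=\lim_{t\downarrow0}\chi(f+t),
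\end{equation}
where $(p_x)$ is the density of $P$. The corresponding formulas hold for the Fisher information and for regular experiments.
\end{lemma}

\begin{proof}
Take an increasing sequence of finite partitions that generates the $\sigma$-algebra. Let $P_j$ be the $j$th coarse-graining of $(1-1/j)P+\lambda/j$. Suppose that $R=T(R'\boxtimes P^n)$, and let $T_j$ be the $\lambda^{\otimes n}$-average of $T$ over the cells of the $j$th product partition. By martingale convergence, $T_j(R'\boxtimes P_j^n)\to R$ within a finite-dimensional space. Hence $D(R')+n\liminf_jD(P_j)\geq D(R)$. This proves the second claim, and the case of trivial $R'$ and $n=1$ proves the first.

The function $\bar\chi$ is the closure of the convex or concave function $\chi$. One inequality in \eqref{eq:integral} is Jensen's. The other follows from Fatou's lemma, since the densities of $P_j$ converge to $p_x$ almost everywhere. In the concave case we use the reverse Fatou lemma, with the uniformly integrable bound $\chi_\mu(f)\leq\int f\,d\mu$. The remaining formulas are proved in the same way.
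\end{proof}

\subsection{Optimal rates and large-sample majorization}

\begin{theorem}\label{thm:main}
Let $P$ be an experiment of finite rank over an arbitrary parameter set, and let $Q$ be regular over $P$. Then
$$
r(P\to Q)=\inf\Big\{\frac{D(P)}{D(Q)}\,\Big|\,D\in\mf D,\ D(Q)>0\Big\}.
$$
\end{theorem}

\begin{proof}
If $P^n\succeq Q^m$, then Lemma \ref{lem:limit} gives $nD(P)\geq mD(R)$ for every $R\in\mc P$ with $R\preceq Q$. So the rate is at most the infimum. For the converse, let $0<r<\infty$ satisfy $D(P)\geq rD(Q)$ for all $D\in\mf D$.

Assume first that $Q\in\mc P$. Let $a,b\in\N$ with $b/a<r$. We check the assumptions of Theorem \ref{thm:VSS}. Assumption (ii) holds because
$$
b\log|q_y(z)|\leq bD_{z,0}(Q)\leq aD_{z,0}(P)\leq a\log\|p^z\|_1.
$$
For (i), let $G$ be an eigenstate. There are three cases, according to Proposition \ref{prop:eigenstates}.

If $\chi(P)>1$, then $\chi\geq0$ on $\mc C$. Hence $\log\chi(P)\geq D_\chi(P)\geq r\log\chi(Q)$. Together with $\log\chi(P)>0$ and $b/a<r$, this gives $\chi(P)^a>\chi(Q)^b$, that is, $G(P^a-Q^b)>0$.

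If $\chi(P)<1$, then $\chi\leq0$ on $\mc C$, and $-\log\chi(P)\geq D_\chi(P)\geq-r\log\chi(Q)$. This gives $\chi(P)^a<\chi(Q)^b$, and again $G(P^a-Q^b)>0$.

Let finally $\chi(P)=1$. Then $\chi(Q)=1$ as well, so $G(P^a-Q^b)=a-bG(Q-1)$. For $\mu=\alpha\delta_\tj+(1-\alpha)\delta_{\tj'}$, the quantity $D_\mu(R)/(1-\alpha)$ is the usual R\'enyi divergence of order $\alpha$ between $r^\tj$ and $r^{\tj'}$. It increases to $\KL(r^\tj\|r^{\tj'})$ as $\alpha\uparrow1$. Hence the experiments $P_j$ of Lemma \ref{lem:limit} satisfy
$$
\liminf_j\KL(p_j^\tj\|p_j^{\tj'})\geq r\KL(q^\tj\|q^{\tj'}),\qquad\lim_jJ_{\tj,\xi}(P_j)\geq rJ_{\tj,\xi}(Q).
$$
By \eqref{eq:derivation} and Fatou's lemma,
$$
1=G(P-1)\geq\liminf_jG(P_j-1)\geq rG(Q-1),
$$
so $a-bG(Q-1)>0$. Theorem \ref{thm:VSS} now gives $r(P\to Q)\geq b/a$, and hence $r(P\to Q)\geq r$.

For a general regular $Q$ and $m\in\N$, take $Q_0$ from Lemma \ref{lem:room}(b). As $D(Q_0)\leq D(Q)$, we have $r(P\to Q_0)\geq r$. Since $(Q_0^m\boxtimes P^k)^n\succeq Q^{mn}$ for all $n$, it follows that $r(P\to Q)\geq(1/r+k/m)^{-1}$. The constant $k$ does not depend on $m$, so we may let $m\to\infty$.
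\end{proof}

\begin{remark}\label{rem:finite}
If $\Theta$ is finite and the $p^\tj$ are distinct, then $A=\R^\Theta$ and $V=K=\Theta$. Here $\mf m_\tj=\mf m_\tj^2$, so there are no non-zero tangent vectors, and \eqref{eq:triple} gives $\chi_\Psi=\chi_{\tj,\nu}$. Only the multivariate R\'enyi divergences of \cite{Farooq,Haapasalo} remain, and Theorem \ref{thm:main} reduces to the rate formula of \cite{Haapasalo}. No boundedness of $P$ is needed.
\end{remark}

\begin{corollary}\label{cor:large}
Let $P$ and $Q$ be as in Theorem \ref{thm:main}. Suppose that, for some $\delta>0$, we have $D(P)\geq(1+\delta)D(Q)$ for all $D\in\mf D$. Then $P^n\succeq Q^n$ for all large $n$, and $P\boxtimes R\succeq Q\boxtimes R$ for a catalyst $R$ of finite rank. Conversely, if $P^n\succeq Q^n$ for some $n$, then $D(P)\geq D(Q)$ for all $D\in\mf D$.
\end{corollary}

\begin{proof}
Only the catalyst needs comment. As in \cite{Duan}, if $P^n\succeq Q^n$, one may take the uniformly weighted disjoint union of the $P^j\boxtimes Q^{n-1-j}$, $0\leq j<n$.
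\end{proof}

The non-strict inequalities have an exact operational meaning. It also applies to two experiments neither of which is polynomial in the other.

\begin{corollary}\label{cor:seed}
For $Q,Q'\in\mc P$, the following are equivalent:
\begin{itemize}
\item[(i)] $D(Q')\geq D(Q)$ for all $D\in\mf D$ with $D(P)<\infty$;
\item[(ii)] for every $\varepsilon>0$, $(Q')^n\boxtimes P^{\lceil\varepsilon n\rceil}\succeq Q^n$ for all large $n$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{lem:limit} shows that (ii) implies (i). Assume (i), and choose $k$ with $P^k\succeq Q$. For $a\in\N$, the source $P'=(Q')^a\boxtimes P$ has the same $A$ and $K$ as $P$. For all $D\in\mf D$,
$$
D(P')\geq aD(Q')+D(P)\geq(a+1/k)D(Q).
$$
By Theorem \ref{thm:main}, $r(P'\to Q)>a$. Taking $a>1/\varepsilon$ gives (ii).
\end{proof}

For example, if $\Theta$ is a simplex and $P$ is the multinomial experiment of Subsection \ref{subsec:examples}, Corollary \ref{cor:seed} compares any two models with finitely many outcomes and positive polynomial likelihoods.

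\subsection{Transversal models}

Let $P$ have finitely many outcomes. We call $P$ {\it transversal} if, at each $\tj\in K$, the variety $V$ is non-singular and the differentials of those $p_x$ that vanish at $\tj$ are linearly independent.

\begin{theorem}\label{thm:transversal}
If $P$ is transversal, the infimum in Theorem \ref{thm:main} may be restricted to the R\'enyi divergences $D_\mu$ and $D_{z,\nu}$ with finitely supported $\mu$ and $\nu$. In particular, \eqref{eq:intro} holds for all $Q\in\mc P$.
\end{theorem}

\begin{proof}
If $p_x(z)=0$, then $\chi_{z,\nu}(p_x+t)\leq t$, so $\bar\chi_{z,\nu}(p_x)=0$. This explains the convention in \eqref{eq:intro}. Suppose that $D(P)\geq rD(Q)$ for all finitely supported R\'enyi divergences. We extend this inequality to all $D\in\mf D$. We may assume that $Q\in\mc P$ and $D(P)<\infty$.

{\it R\'enyi divergences.} By Richter's theorem \cite{Richter}, the integrals of finitely many integrable functions against a finite measure can be reproduced by a finitely supported measure of the same mass. Apply this to the $\log q_y$ and to those $\log p_x$ that are integrable. The value $D(Q)$ does not change. An outcome $x$ with non-integrable $\log p_x$ contributes $0$ to the sum in $D_\mu(P)$, and in the case of $D_{z,\nu}$ it must have $p_x(z)=0$. In both cases $D(P)$ does not increase. So the inequality holds for all R\'enyi divergences and, as a limit, for $\KL$.

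Now fix $\tj\in K$. Extend the likelihoods $w_1,\ldots,w_k$ of $P$ that vanish at $\tj$ to a basis $w_1,\ldots,w_e$ of $\mf m_\tj$ modulo $\mf m_\tj^2$. These are local coordinates on the real points of $V$, and near $\tj$ the set $K$ is given by $w_1,\ldots,w_k\geq0$. We refer to $\{w_1=\cdots=w_k=0\}$ as the {\it face}, and we name points near $\tj$ by their coordinates.

{\it Fisher information.} If $J_{\tj,\xi}(P)<\infty$, then $\xi(w_i)=0$ for $i\leq k$. So the point $\tj_\delta=\delta\xi$ lies in the face. As $\delta\to0$, $2\delta^{-2}\KL(p^\tj\|p^{\tj_\delta})\to J_{\tj,\xi}(P)$, and the same holds for $Q$.

{\it L\'evy divergences.} Consider a L\'evy triple at $\tj$. Taylor expansion modulo $\mf m_\tj^3$ and \eqref{eq:triple} give $\log\chi_\Psi(f)=g(\tj)-\mc Lg$ for $g=\log f$, where
$$
\mc Lg=\sum_i\beta(w_i)\partial_ig(\tj)+\frac12\sum_j\partial_{\xi_j}^2g(\tj)+\int\Big(g-g(\tj)-\sum_iw_i\partial_ig(\tj)\Big)\,d\nu.
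$$
By monotone convergence, the same formula gives $\bar\chi_\Psi(p_x)$ when $p_x(\tj)>0$. As $D(P)<\infty$, such a $\log p_x$ is $\nu$-integrable away from $\tj$. Let $\mc G$ be the finite set consisting of these $\log p_x$ and of all $\log q_y$.

For $i\leq k$, the quantity $\chi_\Psi(w_i+t)=t\exp\Psi(w_i/t)$ stays bounded as $t\downarrow0$. Hence
$$
\limsup_{t\downarrow0}\Big(-\beta(w_i)+\frac{\Sigma(w_i,w_i)}{2t}+\int\big(w_i-t\log(1+w_i/t)\big)\,d\nu\Big)\leq0.
$$
This forces $\Sigma(w_i,w_i)=0$ and $\int w_i\,d\nu\leq\beta(w_i)$. In particular, the $\xi_j$ are tangent to the face.

We modify $\mc L$ in three steps, each of which changes its values on $\mc G$ arbitrarily little. First, remove a small neighbourhood of $\tj$ from the domain of integration. With the remaining finite measure $\nu'$, this gives
$$
\int\big(g-g(\tj)\big)\,d\nu'+\sum_i\gamma_i\partial_ig(\tj)+\frac12\sum_j\partial_{\xi_j}^2g(\tj),\qquad\gamma_1,\ldots,\gamma_k\geq0.
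$$
Second, for small $\delta$, replace each second derivative by atoms of $\nu'$ of mass $1/(2\delta^2)$ at $\pm\delta\xi_j$. For $i\leq k$, replace the $i$th drift term by an atom of mass $\gamma_i/\delta$ at $\delta$ times the $i$th unit vector. All these atoms lie in $K$. What is left is $\int(g-g(\tj))\,d\nu''+\partial_\gamma g(\tj)$, with $\nu''$ finite and $\gamma$ tangent to the face. Third, for large $s$, put $z_s=-\gamma/s$ and $\nu_s=\nu''+(s-1-\nu''(K))\delta_\tj$. Then $1+\nu_s(K)=s$, and
$$
sg(z_s)-\int g\,d\nu_s\ \longrightarrow\ g(\tj)-\int\big(g-g(\tj)\big)\,d\nu''-\partial_\gamma g(\tj)\qquad(s\to\infty).
$$
Since $z_s$ lies in the face, the outcomes with $p_x(\tj)=0$ contribute nothing to $D_{z_s,\nu_s}(P)$. We have thus found R\'enyi divergences $D'$ with $D'(Q)\to D(Q)$ and $\limsup D'(P)\leq D(P)$. Hence $D(P)\geq rD(Q)$.
\end{proof}

\subsection{Multinomial sources and examples}\label{subsec:examples}

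Let $\Theta=\Delta$ be the standard simplex in $\R^d$, $d\geq2$, and let $p^\tj(x)=\tj_x$. This source is transversal, with $V=\{z\in\C^d\,|\,\sum_xz_x=1\}$ and $K=\Delta$. For $z\in\C^d$, write $|z|=(|z_1|,\ldots,|z_d|)$.

\begin{corollary}\label{cor:multinomial}
Let $P$ be the multinomial source, and let $Q$ have finitely many polynomial likelihoods that are positive on $\Delta$ and not all constant. Then $r(P\to Q)=1/\rho$, where
$$
\rho=\max_y\sup_{z\in V\setminus\Delta}\frac{\log|q_y(z)|-\log q_y\big(|z|/\|z\|_1\big)}{\log\|z\|_1}.
$$
\end{corollary}

\begin{proof}
If $P^n\succeq Q^m$, then $q_y^m$ agrees on $V$ with a form of degree $n$ with non-negative coefficients. The triangle inequality gives $\rho\leq n/m$. So $\rho<\infty$ and $r(P\to Q)\leq1/\rho$.

Letting $z\to\infty$ shows that $\rho$ is at least the degree of each $q_y$ on $V$. Hence $g_y(w)=|\sum_xw_x|^\rho\,|q_y(w/\sum_xw_x)|$ extends continuously to $\C^d$, and $\log g_y$ is plurisubharmonic. The definition of $\rho$ says that $g_y(w)\leq g_y(|w|)$. So $\log g_y(e^{t_1},\ldots,e^{t_d})$ is the maximum of $\log g_y$ over a torus, and it is convex in $t\in\R^d$ by Hadamard's three-circles theorem. Also, $\sum_yg_y(w)=\|w\|_1^\rho$ when $w\geq0$.

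Take parameters as in \eqref{eq:intro} for which the numerator is finite. Let $w_x$ be the $x$th term of the sum in the numerator, and let $w'_y$ be the $y$th term in the denominator. If all $\alpha_j>0$, log-convexity gives $w'_y\geq g_y(w)$. In the other case, $|z|$ is the weighted geometric mean of $w,\tj_1,\ldots,\tj_k$ with weights $1/\alpha_0,-\alpha_1/\alpha_0,\ldots,-\alpha_k/\alpha_0$. Then $|q_y(z)|\leq g_y(|z|)$ and log-convexity give $w'_y\leq g_y(w)$. Summing over $y$, we get $D(Q)\leq\rho D(P)$ in both cases. Theorem \ref{thm:transversal} completes the proof.
\end{proof}

For $d=2$, $\rho$ is the asymptotic number of tosses of a coin of unknown bias that is needed per output symbol, when the simulation must be exact and use a fixed sample size. The inequality between $|f(z)|$ and $f(|z|)$ is familiar from the theorems of De Angelis \cite{DeAngelis} and of Tan and To \cite{TanTo} on the coefficients of large powers of a single polynomial. Corollary \ref{cor:multinomial} concerns all products of the $q_y$ at once.

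\begin{remark}\label{rem:border}
The formula fails if $Q$ is allowed to vanish on $K$. Take $d=3$ and the polynomial
$$
f=\tj_1^4+4\tj_1^3\tj_2-\tj_1^2\tj_2^2+4\tj_1\tj_2^3+\tj_2^4,
$$
which belongs to a family of D'Angelo and Varolin \cite{DV}. Let $Q=(cf,1-cf)$ with small $c>0$. The coefficients of $f^2$ are $1,8,14,0,35,0,14,8,1$, so $|f(z)|\leq f(|z|)$. Together with P\'olya's theorem for $1-cf$, this shows that $\rho<\infty$. However, for every $N$, the coefficient of $\tj_1^2\tj_2^2\tj_3^N$ in $(\tj_1+\tj_2+\tj_3)^Nf$ is $-1$. Thus no power of $P$ majorizes $Q$.
\end{remark}

Our last example shows that the complex points are needed even when all real points of $V$ belong to $\Theta$.

\begin{example}\label{ex:circle}
Let $\Theta=\R/2\pi\mathbb Z$, $k\geq2$, $0<\varepsilon\leq1/2$, and
$$
p^\tj(x)=\tfrac13\big(1+\tfrac12\cos(\tj-2\pi x/3)\big),\quad x=0,1,2,\qquad q^\tj(\pm)=\tfrac12(1\pm\varepsilon\cos k\tj).
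$$
Here $A$ is the algebra of trigonometric polynomials, $V=\C/2\pi\mathbb Z$, $K=\Theta$, and $Q$ is regular. As $\operatorname{Im}z\to\infty$, we have $D_{z,0}(P)/D_{z,0}(Q)\to1/k$. So $r(P\to Q)\leq1/k$ for every $\varepsilon$.

In contrast, $D(Q)\lesssim\varepsilon D(P)$ for all R\'enyi divergences with real parameters, where the implied constants depend only on $k$. For $D_\mu$, note that the gap between the arithmetic and geometric means of a variable with values in $[1/6,3/4]$ is comparable to its variance. With $N=\iint(1-\cos(\tj'-\tj))\,d\mu\,d\mu$, this gives $D_\mu(P)\gtrsim N$ and $D_\mu(Q)\lesssim\varepsilon^2N$.

For $D=D_{\tj,\nu}$ with real $\tj$, we have $D(R)=\log\mathbb E_{r^\tj}e^{W_R}$, where $W_R(y)=\int\log(r_y(\tj)/r_y(\tj'))\,d\nu(\tj')$. Put
$$
b=\int\sin(\tj'-\tj)\,d\nu,\qquad N=\int\big(1-\cos(\tj'-\tj)\big)\,d\nu.
$$
Taylor expansion gives $W_P(x)=-b(\log p_x)'(\tj)+O(N)$ and $|W_Q|\lesssim\varepsilon(|b|+N)$. The means of $W_P$ and $W_Q$ are integrals of relative entropies, so $\mathbb EW_P\gtrsim N$ and $\mathbb EW_Q\lesssim\varepsilon^2N$. Jensen's inequality yields $D(P)\gtrsim N$. The score of $P$ is bounded and centred, and its variance is bounded below, so also $D(P)+N\gtrsim\min\{|b|,b^2\}$. Finally,
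$$
D(Q)\leq\mathbb EW_Q+2\min\{\|W_Q\|_\infty,\|W_Q\|_\infty^2\}\lesssim\varepsilon\big(N+\min\{|b|,b^2\}\big)\lesssim\varepsilon D(P).
$$
By Remark \ref{rem:finite}, the restrictions of $P$ and $Q$ to any finite subset of $\Theta$ convert at a rate $\gtrsim1/\varepsilon$, uniformly in the subset. For small $\varepsilon$, $P$ therefore majorizes $Q$ in large samples on every finite subset of $\Theta$, although $P^n\succeq Q^n$ fails on $\Theta$ for every $n$.
\end{example}

\section{Conclusions}\label{sec:conclusions}

We have determined the exact conversion rate from any experiment of finite rank to any experiment that is regular over it, with no restriction on the parameter set. The answer depends on the complex variety generated by the source, and it cannot be read off from the finite subfamilies.

Two cases are not covered. The first is that of targets which extend to probability measures on $K$ but have unbounded likelihood ratios there. Remark \ref{rem:border} shows that additional obstructions occur at the zeros of the target. The second is that of sources of infinite rank, such as the Poisson family. The certificate and the catalyst in Theorem \ref{thm:VSS} make little use of finite rank, but the exact correction relies on Lemmas \ref{lem:norm} and \ref{lem:degree}.

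It would also be interesting to allow an error $e^{-cn}$ in the conversion. For vanishing error, local asymptotic theory \cite{LeCam} points to the Fisher information as the only relevant member of $\mf D$. We expect that, for analytic models, a growing part of $V$ becomes relevant as $c$ increases.

\end{document}
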